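# Optimal prefix codes for pairs of geometric variables with any algebraic parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bassino, Clément, Seroussi and Viola found optimal prefix codes for pairs of geometric variables with parameter $q=2^{-k}$ or $q=2^{-1/k}$. They asked for solutions for all $q$ with rational logarithm, for all rational $q$, and ultimately for all computable $q$. We give eventually periodic optimal codes in the first case. We give one algorithm that computes an exactly optimal code for every algebraic $q$. We also show that no single algorithm handles all computable $q$. The main step is a structure theorem: if $\log_2 q$ is irrational and not a Liouville number, then all optimal codes pass through a common state infinitely often.

## 1. Introduction

For $0<q<1$, the two-dimensional geometric distribution TDGD($q$) gives the pair $(i,j)$ of nonnegative integers probability $(1-q)^2q^{i+j}$. Call $s=i+j$ the *signature* of the pair and $q^s$ its *weight*. Put
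$$\alpha=\log_2(1/q).$$
A binary prefix code is *optimal* if it minimizes the *cost* $\sum q^{i+j}\,\mathrm{len}(i,j)$.

### Previous results

Optimal codes exist for every source of finite entropy (Linder, Tarokh and Zeger [9]), but the proof is not constructive. Constructions are known for geometric sources (Golomb [6]; Gallager and Van Voorhis [4]), for rapidly decreasing tails (Humblet [7]), and for two-sided geometric sources (Merhav, Seroussi and Weinberger [11]). Golin and Ma [5] gave an algorithm for generalized geometric sources, which does not apply to TDGDs. Recent work of Liu and Yan [10] gives criteria for the length of the first codeword and for optimality of the unary code.

The best result I know for TDGDs is that of Bassino, Clément, Seroussi and Viola [3]. They construct optimal codes when $\alpha$ or $1/\alpha$ is an integer, and prove that no code is optimal for two values of $q$. The three problems in the abstract are posed after their Theorem 1.

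### New results

**Theorem 1.** There is an algorithm that, given an algebraic number $q\in(0,1)$ and a pair $(i,j)$, outputs the codeword of $(i,j)$ in an optimal code for TDGD($q$). The code depends only on $q$.

**Theorem 2.** Let $\alpha=L/T$ be rational, in lowest terms. There is an optimal code with the following form. For all large $s$, the symbols of signature $s$ have length $\lfloor\theta+\alpha s\rfloor$, except that $d_s$ of them are one bit shorter. Here $\theta\in\frac1T\mathbb Z$, the sequence $(d_s)$ is eventually periodic, $0\le d_s<2^L$, and $d_s=0$ unless $\theta+\alpha s\in\mathbb Z$. A complete finite description of the code is computable from $(L,T)$. The same holds for blocks of any fixed number $n\ge2$ of geometric variables.

The *budget* of a code at time $s$ is
$$B_s=1-\sum_{i+j<s}2^{-\mathrm{len}(i,j)}>0 .$$
Call $s$ a *bottleneck* if, for any two optimal codes, the ratio of their budgets at time $s$ is an integer power of $2$. Call $\alpha$ *Diophantine* if $\|n\alpha\|\ge cn^{-C}$ for some $c,C>0$ and all $n\geq1$, where $\|\cdot\|$ is the distance to $\mathbb Z$. Equivalently, $\alpha$ is irrational and not Liouville.

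**Theorem 3.** If $\alpha$ is Diophantine, there are infinitely many bottlenecks.

**Theorem 4.**

(a) Suppose that $q$ is transcendental and $\alpha$ is Diophantine. Then the optimal lengths are unique up to permuting equiprobable symbols, and one algorithm computes them from approximations to $q$. This covers all $q$ outside a set of Hausdorff dimension zero.

(b) No algorithm, given a program for an arbitrary computable $q\in(0,1)$, outputs the length of $(0,0)$ in an optimal code.

The obstacle to Theorem 1 is ties. Costs can be approximated, but approximation cannot certify that two infinite continuations cost exactly the same. Theorem 3 reduces every tie between optimal codes to a finite identity. For irrational $\alpha$ we prove termination, but no bound on the running time.

To prove Theorem 3, we show that optimal codes follow a finite automaton over long stretches of signatures. If the automaton never synchronizes, its rotation numbers are locked. Locking produces rational approximations to $\alpha$ that cannot exist.

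We use two results from Diophantine approximation.

**Linear forms in logarithms** (Baker and Wüstholz [2]). Let $a_1,\dots,a_m$ be positive elements of a real number field of degree $D$, with logarithmic heights at most $H_1,\dots,H_m$, where $H_i\ge1$. Let $b_i$ be integers with $|b_i|\le B$, where $B\ge3$. If $\Lambda=\sum b_i\log a_i\neq0$, then
$$\log|\Lambda|\ge-C(m,D)\,H_1\cdots H_m\log B .$$
In particular, if $q$ is algebraic, then $\alpha$ is rational or Diophantine.

**Subspace Theorem** (Schlickewei [12]). Let $\mathcal L_1,\mathcal L_2,\mathcal L_3$ be independent linear forms in three variables with real algebraic coefficients, and let $\delta>0$. The nonzero $x\in\mathbb Z^3$ with
$$\prod_i|\mathcal L_i(x)|\,|x_i|_2\le(\max_i|x_i|)^{-\delta}$$
lie in finitely many proper rational subspaces. Here $|\cdot|_2$ is the 2-adic absolute value.

## 2. Regret, and the proof of Theorem 2

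Order the symbols by signature, and then by $i$. After permuting equiprobable symbols, the lengths of an optimal code are nondecreasing, and we always assume this. The lengths determine a canonical code: the codeword of $x$ consists of the first $\mathrm{len}(x)$ binary digits of $\sum_{x'<x}2^{-\mathrm{len}(x')}$.

A *completion* of $(s,B)$ assigns integer lengths to the symbols of signature at least $s$, with finite cost and Kraft sum at most $B$. Let $V_s(B)$ be the least cost of a completion. The minimum is attained, by a diagonal argument and Fatou's lemma. Adding $h\in\mathbb Z$ to every length gives
$$V_s(2^{-h}B)=V_s(B)+hW_s,\qquad W_s=\sum_{\tau\ge s}(\tau+1)q^\tau. \tag{1}$$

We use a variant of the coin-collector formulation of Larmore and Hirschberg [8]. A symbol of signature $\tau$ has one *item* at each lattice point $(\tau,\ell)$, $\ell\in\mathbb Z$. This item has *size* $2^{-\ell}$ and *phase*
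$$\varphi(\tau,\ell)=\ell-\alpha\tau .$$
The item is *held* if the symbol's length is less than $\ell$. Thus the Kraft sum is the total size held.

For real $\theta$, the *$\theta$-baseline* holds exactly the items of phase greater than $\theta$. Its lengths are $\lfloor\theta+\alpha\tau\rfloor$, and its Kraft sum on signatures at least $s$ is
$$M_s(\theta)=\sum_{\tau\ge s}(\tau+1)2^{-\lfloor\theta+\alpha\tau\rfloor}.$$
An item is *misplaced* if a given completion and the baseline disagree on it. Define the *regret* of a completion of $(s,B)$ by
$$\mathrm{Reg}_\theta=(B-\text{Kraft sum})+\sum_{\text{misplaced items}}2^{-\ell}\,\bigl|2^{\varphi(\tau,\ell)-\theta}-1\bigr|\ \ge0 .$$

**Lemma 1.** For fixed $s,B,\theta$, the quantity $2^{-\theta}\cdot\text{cost}-\mathrm{Reg}_\theta$ is the same for all completions. Hence minimizing cost is equivalent to minimizing regret.

*Proof.* For a symbol of signature $\tau$, put $\psi(\ell)=2^{-\theta}q^\tau\ell+2^{-\ell}$. Then
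$$\psi(\ell)-\psi(\ell-1)=2^{-\ell}\bigl(2^{\varphi(\tau,\ell)-\theta}-1\bigr).$$
Telescope from the baseline length to the actual length, and sum over the symbols. ∎

**Proof of Theorem 2.** Take $s=2^L$ and a positive rational $B$. All phases lie in $\frac1T\mathbb Z$. Choose $\theta\in\frac1T\mathbb Z$ with
$$M_s(\theta)\le B<M_s(\theta-1/T).$$
The items of phase $\theta$ and signature at least $s$ lie at points $z+j(T,L)$, $j\ge0$. Their total size exceeds $B-M_s(\theta)$.

Add these items to the baseline in order of $j$, until one does not fit. The unused budget is rational and smaller than the size of that item. Expand it in base $2^L$, in units of that size. The digits are eventually periodic, and they tell us how many items to hold at each later point. Enough items are available, since every point has more than $2^L$.

This completion has zero regret, so it is optimal. It has the stated form, and summing its series gives $V_s(B)$ as an explicit algebraic number.

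It remains to choose the lengths for signatures below $s$. Coding each coordinate in unary bounds the optimal cost, and hence bounds these lengths. We compare the finitely many candidates exactly. For blocks of $n$ variables, replace the multiplicity $\tau+1$ by $\binom{\tau+n-1}{n-1}$ throughout. ∎

## 3. Theorem 3 implies Theorems 1 and 4

An *$s$-prefix* $\pi$ is a nondecreasing assignment of lengths to the symbols of signature below $s$ that leaves a positive budget $B(\pi)$. The prefixes of optimal codes are exactly the minimizers of
$$J(\pi)=\mathrm{cost}(\pi)+V_s(B(\pi)).$$
As above, they belong to an explicit finite list.

Each $J(\pi)$ can be approximated to any precision. Replace all symbols of signature at least $N$ by one symbol of weight $W_N$, and let $V^N$ be the minimum for the resulting finite problem. Then
$$V^N\le V_s(B)\le V^N+\sum_{\tau\ge N}(\tau+1)(\tau+2)q^\tau .$$
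For the first inequality, give the new symbol the shortest length among the symbols it replaces. For the second, append unary encodings of $i$ and $j$ to its codeword.

By increasing the precision and discarding prefixes that are provably worse than another, we are eventually left with exactly the minimizers.

**Proof of Theorem 1.** The number $\alpha$ is rational exactly when $q^{\deg q}$ is a power of $2$, since $X^T-2^{-L}$ is irreducible for coprime $L,T$. In that case use Theorem 2.

Otherwise $\alpha$ is Diophantine. Run the discarding procedure in parallel for all $s>i+j$. Stop when, for some $s$, all remaining budgets agree up to powers of $2$. By Theorem 3 this happens. By (1), the differences between the remaining values of $J$ are then explicit elements of $\mathbb Q(q)$. We can therefore find the lexicographically least minimizer exactly.

The least minimizers for different $s$ extend one another. Their union has Kraft sum at most $1$ and cost at most the optimum, so it is an optimal code. Output the canonical codeword of $(i,j)$. ∎

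**Proof of Theorem 4.** (a) Compare two optimal codes at a bottleneck $s$. By (1),
$$\sum_{\tau<s}c_\tau q^\tau+hW_s=0,$$
where $h\in\mathbb Z$ and $c_\tau$ is the difference of their total lengths in signature $\tau$. As a function of $q$, $W_s$ is rational over $\mathbb Q$ and has a pole at $1$. Transcendence of $q$ forces $h=0$ and all $c_\tau=0$.

Optimal lengths within one signature differ by at most one [3, Lemma 1], so their total determines them. Bottlenecks are arbitrarily large, so the two codes have the same lengths. To compute a prefix, discard until one candidate remains.

(b) Part (a) applies to every positive $\alpha\in\sqrt2\,\mathbb Q$, by the Gelfond–Schneider theorem. For these parameters we can decide whether $\mathrm{len}(0,0)=1$.

This equality holds for large $\alpha$, since some codes with $\mathrm{len}(0,0)=1$ have cost tending to $1$. It fails for small $\alpha$: otherwise some subtree at depth two would have weight greater than $1$, and exchanging it with $(0,0)$ would reduce the cost. Bisection now gives computable nested intervals shrinking to a point, with endpoints $a_n,b_n$, such that the equality holds at $a_n$ and fails at $b_n$.

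Given a Turing machine, let $\alpha$ be $a_n$ if it halts at step $n$ with output $0$, and $b_n$ if it halts at step $n$ with output $1$. Otherwise let $\alpha$ be the limit point. A program for $q=2^{-\alpha}$ can be computed from the machine. The supposed algorithm would separate the machines that output $0$ from those that output $1$. These two sets are recursively inseparable. ∎

## 4. A local rule for optimal codes

From now on $\alpha$ is Diophantine. The letters $c,C$ denote positive constants that may change from line to line. They, and all implied constants, depend only on $\alpha$ and not on the optimal code.

### Thresholds and hits

Lay the items of signature at least $s$ along the positive half-line in order of decreasing phase. The items at a lattice point $z$ occupy its *block*
$$[M_s(\varphi(z)),\,M_s(\varphi(z)-)].$$
The blocks cover almost all of the half-line. The phases are dense, so $M_s$ is strictly decreasing. Each optimal code therefore has a unique *threshold* $\theta_s$ with
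$$M_s(\theta_s)\le B_s\le M_s(\theta_s-).$$
The code has a *hit* at $(s,\ell)$ if $\theta_s=\varphi(s,\ell)$.

**Lemma 2.** Let $s$ be large. If there is no hit at time $s$, then all lengths in signature $s$ equal $\lfloor\theta_s+\alpha s\rfloor$, and $\theta_{s+1}=\theta_s$. If there is a hit at $(s,\ell)$, these lengths belong to $\{\ell-1,\ell\}$.

*Proof.* Measure regret at $\theta_s$. If no item of signature at least $s$ has phase $\theta_s$, the baseline has zero regret, and the code equals it from signature $s$ on.

Otherwise $\theta_s=\varphi(z)$ with $z=(\tau,\ell)$ and $\tau\ge s$. A misplaced item at $z-(a,b)$, with $a\ge0$ and $(a,b)\ne(0,0)$, contributes
$$2^{-\ell}|2^{\alpha a}-2^b|\ge c_02^{-\ell}.$$
Here $c_0>0$ is a constant, because $2^{\alpha a}\|\alpha a\|\to\infty$.

Fix $u=(a_0,b_0)$ with $a_0\ge1$, $-1<\varphi(u)<0$ and $1-2^{\varphi(u)}+2^{-b_0}<c_0$. Add to the baseline as many items at $z$ as fit, and then as many at $z+u$ as fit. If $s\ge2^{b_0}$, the resulting regret is below $c_02^{-\ell}$. So in signature $s$, an optimal code can misplace only items at $z$.

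This proves the claims about lengths. Without a hit, passing from $s$ to $s+1$ subtracts the same amount from $B_s$, $M_s(\theta_s)$ and $M_s(\theta_s-)$. Hence the threshold is unchanged. ∎

For every integer $\ell$,
$$2^\ell M_{s+1}(\varphi(s,\ell))=G(s):=\sum_{a\ge1}(s+1+a)2^{-\lfloor\alpha a\rfloor}.$$
Thus
$$G(s)=As+G(0),\qquad A=\sum_{a\ge1}2^{-\lfloor\alpha a\rfloor}.$$

### Epochs

An *epoch* is one of the following bases $\{v,v'\}$ of $\mathbb Z^2$. Start with $\{(1,\lfloor\alpha\rfloor),(1,\lfloor\alpha\rfloor+1)\}$. Always name the vectors so that $|\varphi(v)|>|\varphi(v')|$, and let the next epoch be $\{v+v',v'\}$. The two phases always have opposite signs. Write
$$v=(t,l),\quad v'=(t',l'),\quad v+v'=(T,L),\quad \lambda=\min(l,l'),\quad\omega=\operatorname{sign}\varphi(v).$$
From one epoch to the next, $T$ increases and at most doubles. Also
$$t'\varphi(v)-t\varphi(v')=t'l-tl'=\omega. \tag{2}$$
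By (2) and the Diophantine condition, in all late epochs
$$t,t',\lambda\ge T^c,\qquad T^{-C}\le|\varphi(u)|\le T^{-c}\quad\text{for }u\in\{v,v',v+v'\}. \tag{3}$$
We consider only late epochs.

Put $e=2^{\varphi(v)}$ and $e'=2^{\varphi(v')}$. Put $\delta=|e-1|$, $\delta'=|e'-1|$ and $\delta''=|ee'-1|$, so that $\delta-\delta''=e\delta'$. Define
$$\mu_*=\frac{\delta'}{\delta'+\delta''},\qquad \nu(\mu)=\frac{\delta'(1+e\mu)}{\delta+\delta'},\qquad \kappa=\frac{d\nu}{d\mu}=\frac{e(1-e')}{e-e'} .$$
Then $\nu(\mu_*)=\mu_*\ge T^{-C}$. Since $|\varphi(v')|<|\varphi(v)|\to0$, we have $T^{-C}\le\kappa\le2/3$.

For $0\le\mu\le\mu_*$ and real $x$, let $\rho=\{\omega x\}$ be the fractional part of $\omega x$, and set
$$U_\mu(x)=\begin{cases}v+v',&0\le\rho<\mu,\\ v,&\mu\le\rho<\nu(\mu),\\ v',&\nu(\mu)\le\rho<1.\end{cases}$$
Except at two points modulo $1$, the function $U_{\mu_*}$ equals the function $U_0$ of the next epoch. This also holds when the names of the vectors are exchanged, because $\omega$ then changes sign.

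Put $\varepsilon=2^{-\lambda/2}$. A time $s$ is *good* for the epoch if, with $\mu=s2^{-L}$:

- $2^{2-\lambda}\le\mu\le\mu_*$;
- modulo $1$, the number $\omega G(s)$ is at distance at least $\varepsilon$ from $0$, $\mu$ and $\nu(\mu)$.

**Lemma 3.** Suppose an optimal code has a hit at $z=(s,\ell)$ and $s$ is good. Then
$$\theta_{s+1}=\varphi\bigl(z+U_\mu(G(s))\bigr),\qquad\mu=s2^{-L}.$$
Moreover, $2^\ell B_{s+1}$ is an integer that does not depend on the code.

*Proof.* Write $G=G(s)$ and $\rho=\{\omega G\}$. Measure regret at $\theta_s$, and measure sizes and regret in units of $2^{-\ell}$.

All lengths up to signature $s$ are at most $\ell$, so $n=2^\ell B_{s+1}$ is an integer. If $y$ items at $z$ are held, then
$$n=G+y_0-y,\qquad y_0=2^\ell(B_s-M_s(\theta_s))\in[0,s+1].$$
Rounding $y_0$ shows that both $n=\lfloor G\rfloor$ and $n=\lceil G\rceil$ are available. Signature $s$ contributes no regret.

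At time $s+1$, the block of $z+u$, for $u=(a,b)$ with $a\ge1$, has length $(s+1+a)2^{-b}$. Call it block $u$. Blocks $v$ and $v'$ have length at least $4$. Any block between them has $u=iv+jv'$ with $i,j\ge1$. Block $v+v'$ has length $\mu+O(2^{-\lambda})$. Since $s\le2^L$, all the other blocks between them have total length $O(2^{-\lambda})$.

Up to errors $O(2^{-\lambda})$, the picture near $G$ is therefore as follows.

- On one side lies block $v+v'$, of length $\mu$, followed by block $v$. The nearest integer $n_1$ on this side is at distance $\rho$.
- On the other side lies block $v'$. The nearest integer $n_2$ on this side is at distance $1-\rho$.

By goodness, $n_1$ is inside block $v+v'$ if $\rho<\mu$, and inside block $v$ otherwise. The integer $n_2$ is inside block $v'$.

Let $E(x)=2^{\varphi(u)}$ on block $u$, and put $f(n)=\int_G^n(1-E(x))\,dx$. Every completion with budget $n$ has regret at least $f(n)$. Indeed, if $n<G$, it must drop baseline items of total size at least $G-n$. If $n>G$, it must fill or waste an extra $n-G$. In both cases the cheapest fractional choice uses the blocks nearest $G$.

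For $n=n_1$ or $n_2$, holding items from the left while they fit gives regret $f(n)+O(2^{-\lambda})$, since the last item has size at most $2^{-\lambda}$. The function $f$ is convex. By (3), it increases by at least $T^{-C}$ on moving one unit outwards from $n_1$ or $n_2$. So the optimal code uses $n_1$ or $n_2$. Finally,
$$f(n_1)-f(n_2)=\delta''\min(\rho,\mu)+\delta\max(\rho-\mu,0)-\delta'(1-\rho)+O(2^{-\lambda}).$$
The main term vanishes at $\rho=\nu(\mu)$ and has slope at least $\delta'$ in $\rho$. We have $2^{-\lambda}=o(\varepsilon\delta')$. Hence the code uses $n_1$ if $\rho<\nu(\mu)$, and $n_2$ otherwise. The block containing the chosen integer determines $\theta_{s+1}$. ∎

**Lemma 4.** There is an integer $H\le T^C$ such that every optimal code has a hit among any $H$ consecutive good times.

*Proof.* Let $\eta=\min_{1\le a\le2T}\|\alpha a\|\ge T^{-C}$. Let $H$ be the first convergent denominator of $\alpha$ exceeding $4/\eta$. The Diophantine condition gives $H\le T^C$. Any $H$ consecutive multiples of $\alpha$ meet every open arc of length $\eta$ modulo $1$.

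Suppose there is no hit. Then the threshold has a constant value $\theta$. Choose $\tau$ among the given times, and $\ell\in\mathbb Z$, with $0<\varphi(\tau,\ell)-\theta<\eta$. The lengths in signature $\tau$ equal $\ell-1$, so $2^\ell B_{\tau+1}$ is an integer.

This integer differs from $G(\tau)$ by at most the total length of the blocks $u=(a,b)$ with $|\varphi(u)|<\eta$. All of these have $a>2T$. Their total length is $O((\tau+T)2^{-2\alpha T})=O(2^{-L})$, which is less than $\varepsilon$. This contradicts the goodness of $\tau$. ∎

## 5. The automaton and its rotation numbers

Consider a run of good times. From its first hit onwards, an optimal code has $\theta_s=\varphi(\tau,\ell)$ with $s\le\tau<s+T$. Encode this by the integer
$$y_s=T\ell-L(\tau-s).$$
Since $\gcd(T,L)=1$, the residue of $y_s$ modulo $T$ determines the time $\tau$ of the next hit. In particular, there is a hit at time $s$ exactly when $T\mid y_s$.

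By Lemmas 2 and 3, $y_{s+1}=g_u(y_s)$, where $u=U_{s2^{-L}}(G(s))$ and
$$g_{(a,b)}(y)=y+L+(Tb-La)\,\mathbf 1_{T\mid y}.$$
For $u=v,\ v+v',\ v'$, the coefficient $Tb-La$ equals $\omega,\ 0,\ -\omega$ respectively. So each $g_u$ is nondecreasing on $\mathbb Z$ and commutes with translation by $T$.

For a word $w$ in these three letters, let $F_w$ be the composite map. Its *rotation number* is
$$r(w)=\lim_{n\to\infty}\frac{F_w^n(y)}{nT}.$$
It is independent of $y$. It is rational with denominator at most $T$, because every orbit modulo $T$ enters a cycle. We use the following standard consequences of monotonicity.

- For an integer $j$, if $F_w(y)\ge y+jT$ for some $y$, then $r(w)\ge j$. The same holds with both inequalities reversed. Consequently $|F_w^n(y)-y-nTr(w)|\le T$.
- Changing one letter changes $F_w(y)$ by at most $T$, and $r(w)$ by at most $1$.

The number $r(w)/|w|$ is the limiting slope of any lattice path that takes the step $w_{\tau\bmod|w|}$ at each point $(\tau,\ell)$ it visits. It therefore does not depend on the epoch in which the letters are read. By (3), it is within $T^{-c}$ of $\alpha$.

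Call $w$ *synchronizing* if $F_w$ has exactly one periodic point modulo $T$. Then $F_w^T$ is constant modulo $T$. Cyclic shifts of $w$ preserve this property and the rotation number.

**Lemma 5.** If $w$ and $w'$ differ in one letter and neither is synchronizing, then $\lfloor r(w)\rfloor=\lfloor r(w')\rfloor$.

*Proof.* Shift cyclically so that the differing letter acts first. Then $F_w=F_{w'}$ outside $T\mathbb Z$. Suppose $r(w)<j\le r(w')$ for an integer $j$. Then $F_w(y)<y+jT$ for all $y$, and so $F_{w'}(y)<y+jT$ outside $T\mathbb Z$. This forces $r(w')=j$.

By monotonicity, every point that is periodic modulo $T$ for $F_{w'}$ now satisfies $F_{w'}(y)=y+jT$. Such points lie in $T\mathbb Z$. So $w'$ is synchronizing, a contradiction. ∎

### Periodic approximations

Let $h_k/n_k$ be the convergents of $\alpha$, with $k$ large, and put $R_k=2^{h_k}-1$. The Diophantine condition gives
$$h_{k+1}\le h_k^C,\qquad h_{k+1}-h_k\ge h_{k-1}\ge h_k^c. \tag{4}$$
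The next lemma is classical (Böhmer; Adams and Davison [1]). We include a proof.

**Lemma 6.** There are reduced fractions $A_k=P_k/R_k$ such that $A$ lies between $A_k$ and $A_{k+1}$, and $|A_{k+1}-A_k|=1/(R_kR_{k+1})$.

*Proof.* The number $A$ is the sum of $2^{-b}$ over lattice points with $a\ge1$ and $b/a>\alpha$. Define $A_k$ by replacing the last condition with $b/a>h_k/n_k$ if $h_k/n_k<\alpha$, and with $b/a\ge h_k/n_k$ otherwise. Summing along translates by $(n_k,h_k)$ shows that $R_kA_k\in\mathbb Z$.

Clearly $A$ lies between $A_k$ and $A_{k+1}$. These two sums differ exactly by the points $i(n_k,h_k)+j(n_{k+1},h_{k+1})$ with $i,j\ge1$, which contribute $1/(R_kR_{k+1})$. Thus $|P_kR_{k+1}-P_{k+1}R_k|=1$, and the fractions are reduced. ∎

For an epoch and $0\le\mu\le\mu_*$, define the word
$$w_k(x,\mu)=\bigl(U_\mu(x+nA_k)\bigr)_{0\le n<R_k}$$
and the *mean slope*
$$\sigma_k(\mu)=\frac1{R_k}\int_0^1r(w_k(x,\mu))\,dx .$$
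The value $\sigma_k(\mu_*)$ in one epoch equals $\sigma_k(0)$ in the next.

**Lemma 7.** We have $\sigma_{k+1}(\mu)-\sigma_k(\mu)=O(1/R_{k+1})$, uniformly in the epoch and in $\mu$.

*Proof.* Write $R=R_k$, $R'=R_{k+1}$ and $\eta=A_{k+1}-A_k$. Fix $x$, and cut the word $w_{k+1}(x,\mu)^R$ into $R'$ segments of length $R$. Letter $n$ of segment $m$ equals letter $n$ of $w_k(\xi,\mu)$ at $\xi=x+(mR+n)\eta$. This point lies in the closed arc $I_m$ from $x+mR\eta$ to $x+(m+1)R\eta$. These arcs have length $1/R'$ and tile $\mathbb R/\mathbb Z$.

The word $w_k(\xi,\mu)$ changes at no more than $3R$ values of $\xi$. It is therefore constant on all but $O(R)$ of the arcs. On each exceptional arc at most three letters vary, since $1/R'<1/R$.

The segments thus split into $O(R)$ groups, each of which is a power of one word or a single exceptional segment. Across a group, $y/T$ advances by $R'\int r(w_k(\xi,\mu))\,d\xi+O(1)$, where the integral is over the arcs of that group. Summing over the groups gives
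$$R\,r(w_{k+1}(x,\mu))=RR'\sigma_k(\mu)+O(R).$$
Divide by $RR'$ and integrate over $x$. ∎

## 6. Proof of Theorem 3

Suppose there are only finitely many bottlenecks.

Fix a large constant $K$. Say that an epoch *belongs to level $k$* if
$$h_k^K\le T\le4h_{k+1}^K.$$
A level consists of at most $h_k^C$ consecutive epochs. Levels $k$ and $k+1$ share at least two consecutive epochs. By (3) and (4), we can choose $K$ so that, throughout level $k$ and for large $k$,
$$\lambda\ge10h_{k+1},\qquad T\le h_k^C,\qquad \min(R_k,\,R_{k+1}/R_k)\ge2^{T^c}. \tag{5}$$

### Step 1. Mean slopes are locked

**Claim.** For large $k$, in each epoch of level $k$, the function $\sigma_k$ varies by $O(1/R_k)$ on $[0,\mu_*]$.

Write $R=R_k$. For $0\le i\le j\le R$, let $w(i,j)$ be the word of length $R$ whose $n$th letter is $v+v'$, $v$ or $v'$ according as $\omega nP_k\bmod R$ lies in $[0,i)$, $[i,j)$ or $[j,R)$. Changing $i$ or $j$ by one changes one letter. With $\xi=\{R\omega x\}$, the word $w_k(x,\mu)$ is a cyclic shift of
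$$w\bigl(\lceil R\mu-\xi\rceil,\lceil R\nu(\mu)-\xi\rceil\bigr). \tag{6}$$

Consider the parallelogram
$$S=\bigl\{(R\mu-\xi,\ R\nu(\mu)-\xi):\ 1/R\le\mu\le\mu_*-1/R,\ \ 1/4\le\xi\le3/4\bigr\}.$$
Call $(i,j)$ *robust* if $S$ meets $[i-0.99,\,i-0.01]\times[j-0.99,\,j-0.01]$.

*Words of robust pairs are not synchronizing.* Let $(\mu,\xi)$ witness that $(i,j)$ is robust. By Lemma 6, there is an integer $s_1\in[\mu2^L,\mu2^L+R_{k+1}]$ with
$$G(s_1)\equiv\omega\xi/R+O(1/R_{k+1})\pmod1 .$$
For $0\le n\le(T+3)R$, Lemma 6 and (5) give
$$G(s_1+n)\equiv\omega\xi/R+nA_k+o(1/R)\pmod 1,\qquad (s_1+n)2^{-L}=\mu+o(1/R).$$
Robustness provides a margin of $1/(100R)$, while $\varepsilon=o(1/R)$. So all these times are good, and their letters repeat the word $w(i,j)$.

By Lemma 4 and (5), every optimal code has a hit in the first period, and it follows the automaton afterwards. Suppose $w(i,j)$ were synchronizing. After $T$ further periods, all optimal codes would have the same $y$ modulo $T$. They would then have their next hit at the same good time $s$. By Lemma 3, $s+1$ would be a bottleneck. Since $s\ge2^L/R\to\infty$, this is impossible for large $k$.

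*Robust pairs form a chain along $S$.* For each integer $i$ with $2\le i\le R\mu_*-3$, the vertical section of $S$ at $i$ has length $(1-\kappa)/2\ge1/6$. Choose a point $(i,Y_i)$ in it with $Y_i$ at distance at least $1/30$ from the integers and from both ends of the section.

The points $(i\pm0.01,Y_i)$ lie in $S$. Hence $(i,\lceil Y_i\rceil)$ and $(i+1,\lceil Y_i\rceil)$ are robust. By convexity, $S$ contains the segment from $(i+0.01,Y_i)$ to $(i+0.99,Y_{i+1})$. So $(i+1,j)$ is robust for every $j$ between $\lceil Y_i\rceil$ and $\lceil Y_{i+1}\rceil$.

We obtain a chain of robust pairs in which consecutive words differ in one letter. By Lemma 5, $\lfloor r\rfloor$ is constant on the chain. Every word (6) differs in $O(1)$ letters from a word of the chain. Their rotation numbers therefore lie in an interval of bounded length. This proves the claim.

Summing over epochs, $\sigma_k$ varies by at most $h_k^C/R_k$ throughout level $k$. Pass from each level to the next through a shared epoch, using Lemma 7. The mean slopes tend to $\alpha$, because $T\to\infty$. Summing the errors gives
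$$|\sigma_k-\alpha|\le h_k^C/R_k\quad\text{throughout level }k.$$
Now apply this bound at level $k+1$, and use Lemma 7 once more. In every epoch shared by levels $k$ and $k+1$, we get the stronger estimate
$$|\sigma_k(\mu)-\alpha|\le\Delta_k:=h_k^C/R_{k+1}\qquad(0\le\mu\le\mu_*). \tag{7}$$

### Step 2. Locking gives rational approximations

**Claim.** For every large $k$ there are integers $p_k$ and $1\le N_k\le h_k^C$ with
$$\Bigl|\alpha-\frac{p_k}{N_kR_k}\Bigr|\le\Delta_k. \tag{8}$$

Work in a shared epoch, with $R=R_k$. The functions $R\mu$, $R\nu(\mu)$ and $R\nu(\mu)-R\mu$ have nonzero slopes of absolute value at most $R$. So all three avoid the integers on some open subinterval of $(0,1/R)$ of length at least $1/(3R)$. On this interval, integrating (6) over $\xi$ gives
$$R\sigma_k(\mu)=r_0+\beta_1\{R\mu\}+\beta_2\{R\nu(\mu)\}.$$
Here $r_0$ is a fixed rotation number. Each $\beta_i$ is a fixed difference of rotation numbers of two words that differ in one letter. Thus $|\beta_i|\le1$, and $\beta_i$ has denominator at most $T^2$.

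The slope of $\sigma_k$ on this interval is $\beta_1+\kappa\beta_2$. By (7) and (5),
$$|\beta_1+\kappa\beta_2|\le6R\Delta_k\le2^{-T^c}.$$
If $\beta_2=0$, this forces $\beta_1=0$. Then $\sigma_k=r_0/R$ on the interval, and (8) follows from (7).

Otherwise $\kappa$ is *nearly rational*: it is within $2^{-T^c}$ of a fraction with numerator and denominator at most $T^C$. It suffices to show that this cannot happen in two consecutive late epochs.

In the next epoch, $\kappa$ is replaced by $\hat\kappa$ or $1-\hat\kappa$, where $\hat\kappa=e(1-e')/(e-1)$. Direct calculation gives
$$e'=\hat\kappa\,\frac{1-\kappa}{\kappa},\qquad \frac1e=1-\frac{1-e'}{\hat\kappa}.$$
Suppose $\kappa$ and $\hat\kappa$ are both nearly rational. They are at least $T^{-C}$, so $e$ and $e'$ are nearly rational too. Let $f$ and $f'$ be the approximating fractions. By (2), $e^{t'}/(e')^{t}=2^\omega$. Hence
$$|t'\log f-t\log f'-\omega\log2|\le2^{-T^c}.$$
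By Baker and Wüstholz, the left side is either zero or at least $\exp(-C\log^3T)$. Thus $f^{t'}=2^\omega(f')^{t}$.

Since $\gcd(t,t')=1$, the exponent of each odd prime in $f$ is divisible by $t\ge T^c$. That exponent is $O(\log T)$, so it is zero. Thus $f$ is a power of $2$ close to $1$, and so $f=1$. This contradicts $|e-1|\ge T^{-C}$, and proves the claim.

### Step 3. These approximations cannot exist

In (8), the denominator is at most $2^{h_k+o(h_k)}$ and the error is at most $2^{-h_{k+1}+o(h_k)}$. So the irrationality exponent of $\alpha$ is at least
$$\varrho=\limsup_k h_{k+1}/h_k .$$
That exponent is finite. Hence $\varrho$ is finite, and the partial quotients $a_k$ of $\alpha$ are bounded. The exponent is therefore $2$, and $\varrho\le2$.

We have $h_{k+1}/h_k=a_{k+1}+h_{k-1}/h_k$, and the last term is bounded away from zero. It follows that $a_k=1$ for all large $k$. So $\alpha$ is a quadratic irrational, and $h_{k+1}/h_k\to(1+\sqrt5)/2>3/2$.

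For large $k$, (8) now gives
$$|\alpha N_k2^{h_k}-\alpha N_k-p_k|\le2^{-h_k/2}.$$
Apply the Subspace Theorem to the points $x=(p_k,N_k2^{h_k},N_k)$ and the forms
$$\alpha x_2-\alpha x_3-x_1,\qquad x_2,\qquad x_3 .$$
The product in that theorem is at most $N_k^2\,2^{-h_k/2}$. For large $k$ this is at most $(\max_i|x_i|)^{-1/4}$. Hence there are rationals $c_1,c_2,c_3$, not all zero, such that
$$c_1p_k+c_2N_k2^{h_k}+c_3N_k=0$$
for infinitely many $k$. Divide by $N_k2^{h_k}$ and let $k\to\infty$ to get $c_1\alpha+c_2=0$. Since $\alpha$ is irrational, $c_1=c_2=0$, and then $c_3=0$. This contradiction proves Theorem 3, and with it Theorems 1 and 4. ∎
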